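\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sys}{\ensuremath{(\star)}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Open problem}
\newtheorem{AlphTheorem}{Theorem}
\renewcommand{\theAlphTheorem}{\Alph{AlphTheorem}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{proofclaim}{\par\noindent\textsl{Proof of claim.}\ }{\hfill$\scriptstyle\blacksquare$\par\smallskip}

\title{A Short Proof that Tame Systems are Temperate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gijswijt proved that a set $S\subseteq\F_q^n$ has exponentially small density if it contains no generic solution to a given tame balanced system of linear equations. We give a short, self-contained proof of this theorem. A single rank computation shows that an exponentially small set of points meets a constant fraction of the solutions in $S$. After $O(n)$ rounds of deleting such points, nothing is left of $S$.

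The proof uses no supersaturation, no randomness and no enlargement of the system. It also gives a better bound: for $m$ equations in any number of variables, the exponent is the one that the slice rank method gives for non-trivial solutions to $m$ equations in $2m+1$ variables.
\end{abstract}

\section{Introduction}
Fix a prime power $q$ and a matrix $A=(a_{ij})\in\F_q^{m\times k}$ of rank $m\geq 1$ in which every row sums to zero. We study the \emph{balanced} system
\begin{equation}\tag{$\star$}
\begin{aligned}
a_{11}x_1+\cdots+a_{1k}x_k&=0\\
&\ \,\vdots\\
a_{m1}x_1+\cdots+a_{mk}x_k&=0
\end{aligned}
\end{equation}
in the unknown vectors $x_1,\ldots,x_k\in\F_q^n$. Constant tuples are solutions, so every nonempty set $S\subseteq\F_q^n$ contains a solution. The question is how large $S$ can be if all of its solutions are degenerate.

An \emph{affine relation} of $x=(x_1,\ldots,x_k)$ is a vector $\mu\in\F_q^k$ with $\sum_i\mu_i=0$ and $\sum_i\mu_ix_i=0$. A solution $x$ is called
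\begin{itemize}
\item[(a)] \emph{non-trivial} if it is not constant;
\item[(b)] a \emph{\sys-shape} if no two of its entries are equal;
\item[(c)] \emph{generic} if all of its affine relations lie in the row space of $A$.
\end{itemize}
Following \cite{DG}, we call \sys{} \emph{temperate} if, for some $\delta>0$, all sets $S\subseteq\F_q^n$ without generic solutions have size $O(q^{(1-\delta)n})$. We briefly review what is known for the three notions.

\paragraph{Non-trivial solutions}
The polynomial method of Croot, Lev and Pach \cite{CLP} led to the cap set theorem of Ellenberg and Gijswijt \cite{EG}, and then to Tao's slice rank method \cite{Tao}. For $0<\theta<1$ put
\[
c_{q,\theta}=\inf_{0<t\leq 1}\,(1+t+\cdots+t^{q-1})\,t^{-\theta(q-1)}.
\]
This number is less than $q$ when $\theta<1/2$. The slice rank method bounds a set without non-trivial solutions by $O(c_{q,m/k}^n)$, which is an exponential saving for $k\geq 2m+1$.

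\paragraph{\sys-shapes}
It is harder to force distinct entries, because the tensor to which the method is applied is no longer diagonal. Exponential savings were obtained by Naslund \cite{Naslund} for $x_1+\cdots+x_p=0$ over $\F_p$, and by Mimura and Tokushige (see for example \cite{MT}) for several particular systems. Sauermann \cite{Sauermann} treated systems over prime fields with $k\geq 3m$ and no vanishing $m\times m$ minor. Her proof combines subspace sampling with a slice rank bound for non-diagonal tensors.

\paragraph{Generic solutions}
Van Dobben de Bruyn and Gijswijt \cite{DG} proved that certain systems with many proportional columns are temperate. Gijswijt \cite{G} then unified the earlier results by means of the following condition. The matrix $A$ is \emph{tame} if, for every $m'\geq 1$, any $m'$ linearly independent equations implied by \sys{} together involve at least $2m'+1$ variables. Recently, Frederickson and Yepremyan \cite{FY} obtained much stronger bounds for symmetric equations over $\F_2$ and $\F_3$.

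\subsection*{Main results}
We give a new proof of the main theorem of \cite{G}.

\begin{AlphTheorem}[Gijswijt]\label{thm:A}
Every balanced system with a tame coefficient matrix is temperate.
\end{AlphTheorem}

We prove it in the following quantitative form.

\begin{AlphTheorem}\label{thm:B}
Let $A$ be tame, and let $S\subseteq\F_q^n$ contain no generic solution to \sys. Then
\[
|S|=O\bigl(n\cdot c_{q,m/(2m+1)}^{\,n}\bigr),
\]
where the implied constant depends only on $q$ and $k$.
\end{AlphTheorem}

The factor $n$ can be removed (Proposition~\ref{prop:sharp}). For $k=2m+1$, the bound for generic solutions then agrees, up to a constant factor, with the slice rank bound for non-trivial solutions.

\subsection*{Outline of the paper and the proof}
Section~\ref{sec:prelim} contains three standard lemmas, with proofs. In Section~\ref{sec:tame} we use tameness to find, for each non-generic solution, two disjoint sets of entries of total size $2m+1$, either of which can be omitted without changing the affine hull. Section~\ref{sec:pierce} is the core of the paper. There we show that if $S$ has no generic solution, then an exponentially small subset meets a constant fraction of all solutions in $S$. In Section~\ref{sec:proof} we delete such subsets until $S$ is empty. Section~\ref{sec:conclusion} contains some remarks.

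Several ingredients come from \cite{G}, which is the closest earlier work. These are the use of matroid union to find two spanning sets of entries, the use of these sets to flatten the solution tensor to a matrix, and the test functions orthogonal to low-degree polynomials (a device that goes back to \cite{EG,Tao}).

The proof in \cite{G} first enlarges $A$ to a tame matrix with $k=2m+1$, using a separate construction over $\F_2$. It then bounds the rank of a random flattening by a number of monomials. To contradict this bound it needs very many solutions. These come from a supersaturation theorem, applied once for each affine rank, with a loss in the exponent each time.

Our main new step is to bound the rank by a number of \emph{solutions} instead. Since we only compare counts of solutions with each other, we never need to know that there are many: the constant solutions suffice. The enlargement of $A$ is avoided by holding the surplus variables fixed.

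\section{Preliminaries and notation}\label{sec:prelim}
We write $[k]=\{1,\ldots,k\}$, and $\one_s$ for the indicator function of a point $s$. For $S\subseteq\F_q^n$, let $T(S)\subseteq S^k$ be the set of solutions to \sys{} with all entries in $S$. A solution \emph{meets} a set $E$ if at least one of its entries lies in $E$. We write $\aff(x)$ for the affine hull of the entries of $x$. The \emph{affine rank} of $x$ is $\arank(x)=1+\dim\aff(x)\in[k]$.

\subsection*{Polynomials}
For an exponent vector $\alpha$ we use the notation $s^\alpha=s_1^{\alpha_1}\cdots s_n^{\alpha_n}$ and $|\alpha|=\alpha_1+\cdots+\alpha_n$. Throughout the paper,
\[
d=\frac{(q-1)nm}{2m+1},\qquad M=\bigl\{\alpha\in\{0,\ldots,q-1\}^n:|\alpha|\leq d\bigr\},\qquad c=c_{q,m/(2m+1)}.
\]

\begin{lemma}\label{lem:count}
We have $|M|\leq c^n$ and $c<q$.
\end{lemma}
\begin{proof}
For $0<t\leq1$ we have $|M|\,t^d\leq\sum_{\alpha\in M}t^{|\alpha|}\leq(1+t+\cdots+t^{q-1})^n$, which gives the first bound. At $t=1$, the function whose infimum is $c$ has value $q$ and logarithmic derivative $(q-1)(\frac12-\frac{m}{2m+1})>0$. So $c<q$.
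\end{proof}

Call a function $g:S\to\F_q$ \emph{null} if $\sum_{s\in S}g(s)s^\alpha=0$ for all $\alpha\in M$. The next lemma is the argument of \cite{CLP,EG,Tao} in dual form.

\begin{lemma}\label{lem:null}
If at least $2m+1$ of the functions $h_1,\ldots,h_k:S\to\F_q$ are null, then
\[
\sum_{y\in T(S)}h_1(y_1)\cdots h_k(y_k)=0.
\]
\end{lemma}
\begin{proof}
The indicator function of $T(S)$ on $S^k$ is given by the polynomial
\[
\prod_{i=1}^m\prod_{\ell=1}^n\Bigl(1-(a_{i1}y_{1\ell}+\cdots+a_{ik}y_{k\ell})^{q-1}\Bigr),
\]
of degree at most $(q-1)nm=(2m+1)d$. Reducing exponents by $u^q=u$, we write it as a linear combination of monomials $y_1^{\alpha_1}\cdots y_k^{\alpha_k}$ with $\alpha_i\in\{0,\ldots,q-1\}^n$ and $\sum_i|\alpha_i|\leq(2m+1)d$. For each such monomial there is an index $i$ such that $h_i$ is null and $|\alpha_i|\leq d$. So its contribution to the sum, which is a multiple of $\prod_{i=1}^k\sum_{s\in S}h_i(s)s^{\alpha_i}$, vanishes.
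\end{proof}

\subsection*{Matroid union}
Let $(v_i)_{i\in N}$ be a finite family in a vector space $V$. For $U\subseteq N$ put $\rho(U)=\dim\spn\{v_i:i\in U\}$, and call $U$ \emph{independent} if $\rho(U)=|U|$. We need the matroid union theorem of Edmonds and Nash-Williams for such families (see \cite[Chapter~42]{Schrijver}). For completeness we include the standard proof by Rado's deletion argument.

\begin{lemma}\label{lem:union}
Let $t$ and $\ell$ be positive integers. If $|N\setminus U|+t\rho(U)\geq\ell$ for all $U\subseteq N$, then $N$ contains $t$ pairwise disjoint independent sets of total size $\ell$.
\end{lemma}
\begin{proof}
Let $W_i\subseteq V^t$ consist of the vectors with $v_i$ in one of the $t$ blocks and $0$ in the others. Put $W(U)=\spn\bigcup_{i\in U}W_i$ and $\Delta=|N|-\ell$. The hypothesis says that
\begin{equation}\label{eq:rado}
\dim W(U)\geq|U|-\Delta\quad\text{for all }U\subseteq N.
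\end{equation}
Whenever \eqref{eq:rado} holds and some $W_i$ has two elements $w_1\neq w_2$, one of them can be deleted from $W_i$ without violating \eqref{eq:rado}. Otherwise there are $U_1,U_2\subseteq N\setminus\{i\}$ such that $Z_j=W(U_j)+\spn(W_i\setminus\{w_j\})$ has dimension at most $|U_j|-\Delta$ for $j=1,2$. But $Z_1+Z_2=W(U_1\cup U_2\cup\{i\})$ and $Z_1\cap Z_2\supseteq W(U_1\cap U_2)$, so \eqref{eq:rado} gives $\dim Z_1+\dim Z_2\geq|U_1|+|U_2|+1-2\Delta$, a contradiction.

So we can shrink every $W_i$ to a single vector. By \eqref{eq:rado} with $U=N$, some $\ell$ of these vectors are linearly independent. Sorting their indices by block gives the required sets.
\end{proof}

\section{Tame matrices}\label{sec:tame}
Tameness enters the proof only through the proposition below. For $k=2m+1$ it is essentially the result on two disjoint affine bases in \cite[Section~3]{G}.

\begin{definition}
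A pair $(I,J)$ of disjoint subsets of $[k]$ \emph{splits} the tuple $x$ if $|I|+|J|=2m+1$ and
\[
\aff\{x_i:i\notin I\}=\aff\{x_i:i\notin J\}=\aff(x).
\]
\end{definition}

\begin{proposition}\label{prop:split}
If $A$ is tame, then every non-generic solution $x$ to \sys{} is split by some pair.
\end{proposition}
\begin{proof}
Append to $A$ an affine relation of $x$ that is not in its row space. This gives a matrix $B$ of rank $m+1$. For $U\subseteq[k]$, let $\rho_A(U)\leq\rho_B(U)$ be the ranks of the columns of $A$ and of $B$ indexed by $U$. We check that
\[
k-|U|+2\rho_B(U)\geq2m+1.
\]
For $U=[k]$ the left side is $2m+2$. For $U\neq[k]$, the vectors in the row space of $A$ that vanish on $U$ form a space of dimension $m'=m-\rho_A(U)$. Hence $k-|U|\geq2m'+1$, by tameness if $m'\geq1$ and trivially if $m'=0$. Adding $2\rho_B(U)\geq2(m-m')$ gives the inequality.

By Lemma~\ref{lem:union} there are disjoint $I,J\subseteq[k]$ with $|I|+|J|=2m+1$, each indexing linearly independent columns of $B$. For $i\in I$, the row space of $B$ therefore contains a vector that is $1$ at $i$ and $0$ on the rest of $I$. This vector is an affine relation of $x$, so it expresses $x_i$ as an affine combination of the $x_j$ with $j\notin I$. The same holds for $J$.
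\end{proof}

\section{A small set that meets many solutions}\label{sec:pierce}
For $s\in\F_q^n$ let $v_s=(s^\alpha)_{\alpha\in M}\in\F_q^M$. Call $E\subseteq S$ a \emph{basis} of $S$ if the vectors $v_e$, $e\in E$, form a basis of $\spn\{v_s:s\in S\}$. Every set $S$ has a basis, and a basis has at most $|M|$ elements. Put
\[
C=\bigl(1+3^kq^{k(k-1)}\bigr)^k.
\]

\begin{proposition}\label{prop:pierce}
Let $A$ be tame, let $S\subseteq\F_q^n$ contain no generic solution, and let $E$ be a basis of $S$. Then at least $|T(S)|/C$ of the solutions in $S$ meet $E$.
\end{proposition}
\begin{proof}
For $s\in S\setminus E$, the vector $v_s$ is a linear combination of the $v_e$ with $e\in E$. In other words, there is a null function $g_s:S\to\F_q$ that agrees with $\one_s$ on $S\setminus E$.

Write $T=T(S)$, and for $r=0,\ldots,k$ define
\[
Y_r=\{y\in T: y\text{ meets }E\text{ or }\arank(y)>r\}.
\]
Then $T=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_k$, and $Y_k$ is the set of solutions that meet $E$. Fix $r\in[k]$. The set $Y_{r-1}\setminus Y_r$ consists of the solutions of affine rank $r$ that do not meet $E$.

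\begin{claim}
Suppose that the members of $X\subseteq Y_{r-1}\setminus Y_r$ have distinct affine hulls and are all split by the same pair $(I,J)$. Then $|X|\leq|Y_r|$.
\end{claim}
\begin{proofclaim}
Let $F=[k]\setminus(I\cup J)$. For $x\in X$ and $y\in T$ put
\[
P_{x,y}=\prod_{i\in I}g_{x_i}(y_i)\prod_{i\in F}\one_{x_i}(y_i),\qquad
Q_{x,y}=\prod_{i\in J}g_{x_i}(y_i)\prod_{i\in F}\one_{x_i}(y_i).
\]
Let $x,x'\in X$. The product $P_{x,y}Q_{x',y}$ has the form $h_1(y_1)\cdots h_k(y_k)$, where $h_i$ is null for the $2m+1$ indices $i\in I\cup J$. By Lemma~\ref{lem:null},
\begin{equation}\label{eq:zero}
\sum_{y\in T}P_{x,y}Q_{x',y}=0.
\end{equation}

Consider a term with $y\notin Y_r$. Since $y$ does not meet $E$, we may replace each $g_s$ by $\one_s$. So the term equals $1$ if
\begin{equation}\label{eq:agree}
y_i=x_i\ \text{ for all }i\notin J\qquad\text{and}\qquad y_i=x'_i\ \text{ for all }i\notin I,
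\end{equation}
and equals $0$ otherwise. Suppose that \eqref{eq:agree} holds. As $(I,J)$ splits $x$ and $x'$, the hull $\aff(y)$ contains both $\aff(x)$ and $\aff(x')$. Since $\arank(y)\leq r=\arank(x)=\arank(x')$, the three hulls are equal. Hence $x=x'$, and then $y=x$ because $I\cap J=\emptyset$. Conversely, if $x=x'$, then $y=x$ lies in $T\setminus Y_r$ and satisfies \eqref{eq:agree}.

Thus the terms with $y\notin Y_r$ add up to $1$ if $x=x'$, and to $0$ otherwise. By \eqref{eq:zero}, the $X\times X$ matrix with entries
\[
\sum_{y\in Y_r}P_{x,y}Q_{x',y}
\]
is minus the identity matrix. It is also a sum of $|Y_r|$ matrices of rank at most $1$. So $|X|\leq|Y_r|$.
\end{proofclaim}

By Proposition~\ref{prop:split}, each member of $Y_{r-1}\setminus Y_r$ is split by one of at most $3^k$ pairs. An affine subspace with $q^{r-1}$ points is the hull of at most $q^{k(k-1)}$ tuples. For each pair, apply the claim to a set containing one solution for every hull that occurs among the members split by that pair. This gives $|Y_{r-1}\setminus Y_r|\leq3^kq^{k(k-1)}|Y_r|$, that is, $|Y_{r-1}|\leq C^{1/k}|Y_r|$. Combining these inequalities for $r=1,\ldots,k$, we get $|T|\leq C|Y_k|$.
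\end{proof}

\section{Proof of Theorems A and B}\label{sec:proof}
Let $A$ be tame, and let $S\subseteq\F_q^n$ contain no generic solution. Put $S_0=S$, and obtain $S_{j+1}$ from $S_j$ by deleting a basis of $S_j$. None of these sets contains a generic solution, so Proposition~\ref{prop:pierce} gives
\[
|T(S_j)|\leq(1-1/C)^j\,|T(S)|\leq e^{-j/C}q^{kn}.
\]
For $j=\lfloor Ckn\ln q\rfloor+1$ the right side is less than $1$. Since the system is balanced, every point of $S_j$ would give a constant solution, so $S_j$ is empty. Each step deleted at most $|M|$ points. By Lemma~\ref{lem:count},
\[
|S|\leq(Ckn\ln q+1)\,c^n.
\]
This proves Theorem~\ref{thm:B}. As $c<q$, Theorem~\ref{thm:A} follows, with any $\delta<1-\log_qc$. \qed

\section{Concluding remarks}\label{sec:conclusion}
The factor $n$ in Theorem~\ref{thm:B} comes from deleting bases one after another. It disappears if we choose many disjoint bases at once.

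\begin{proposition}\label{prop:sharp}
Under the hypotheses of Theorem~\ref{thm:B}, we have $|S|<(kC+1)\,c^n$.
\end{proposition}
\begin{proof}
Let $t=kC+1$, and let $\rho$ be the rank function of the family $(v_s)_{s\in S}$. Suppose that $|S|\geq t|M|$, so that $|S|\geq t\rho(S)$. Choose a minimal nonempty $S'\subseteq S$ with $|S'|\geq t\rho(S')$. Every proper subset $U$ of $S'$ has $t\rho(U)\geq|U|$. Hence $|S'\setminus U|+t\rho(U)\geq t\rho(S')$ for all $U\subseteq S'$, and Lemma~\ref{lem:union} gives $t$ disjoint bases of $S'$. By Proposition~\ref{prop:pierce}, each of them is met by at least $|T(S')|/C>0$ solutions in $S'$. A solution meets at most $k$ of the bases, so $t\leq kC$, a contradiction. Thus $|S|<t|M|\leq tc^n$.
\end{proof}

For example, a set with no generic solution to a single balanced equation with at least three nonzero coefficients has size $O(c_{q,1/3}^n)$. This is the exponent of the cap set theorem, whatever the number of variables.

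Gijswijt \cite{G} also shows, by a separate argument, that all balanced systems over $\F_2$ and $\F_3$ are temperate. Our proof does not cover the systems that are not tame. It needs $2m+1$ null functions in Lemma~\ref{lem:null}, and for four-term progressions, where $m=2$ and $k=4$, there are too few variables. So we have nothing to add on the following question from \cite{G}, which is also listed as open in \cite{FY}.

\begin{problem}[Gijswijt]
For $q\geq4$, does there exist a balanced system over $\F_q$ that is not temperate?
\end{problem}

\end{document}
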